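\documentclass{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\cf}{\mathbf c}
\newcommand{\spec}{\widetilde\sigma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
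\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\md}{mod}

\title[Temperedness and growth in tubes]{Temperedness of locally symmetric spaces:\\ Growth in tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple Lie group and $\G$ an arbitrary discrete subgroup.
We show that the convex hull of the real part of the joint spectrum of $\G\backslash G/K$ is determined by the growth of $\G$ in tubes of bounded width around finitely many rays.
If none of these growth rates exceeds $\rho$, then the joint spectrum is exactly $i\mf a^\ast$.
Otherwise the Cartan projection of $\G$ approximates one of the rays with exponential precision.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/K$ be a symmetric space of non-compact type and $\G\leq G$ a discrete subgroup.
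In rank one the critical exponent $\delta_\G$ determines the bottom of the Laplace spectrum of $\G\backslash X$.
By the work of Elstrodt, Patterson, Sullivan, and Corlette (see \cite{Cor90}),
\[
\inf\sigma(\Delta)=\|\rho\|^2-\max(0,\delta_\G-\|\rho\|)^2 .
\]

In higher rank one studies the joint spectrum $\spec=\spec(\G\backslash G/K)\subseteq\mf a_\C^\ast$ of all invariant differential operators, and distances are replaced by the Cartan projection $\mu_+\colon G\to\ov{\mf a_+}$ (see Section~\ref{sec:setting} for the notation).
For torsion-free $\G$ in a product $G_1\times G_2$ of two rank one groups, Weich and Wolf \cite{WW} proved
\begin{equation}\label{eq:WW}
\spec\subseteq\{\lambda\in\mf a_\C^\ast\mid \|\Re\lambda_i\|\leq\max(0,\delta_i-\|\rho_i\|),\ i=1,2\}.
\end{equation}
Here $\delta_i$ is the growth rate of those elements of $\G$ whose other component stays bounded.
They also showed that $i\mf a^\ast\subseteq\spec$ if the injectivity radius is infinite.

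For general $G$, later work uses Quint's growth indicator function $\psi_\G$.
Extending a result of Edwards and Oh \cite{EO}, Lutsko, Weich, and Wolf \cite{LWW} found sharp polyhedral bounds for $\Re\spec$ and proved that $L^2(\G\backslash G)$ is tempered if and only if $\psi_\G\leq\rho$.
Benoist and Liang \cite{BL} extended this criterion to closed subgroups.
Wolf \cite{Wol} proved temperedness when the limit cone avoids certain faces of the Weyl chamber.
For Zariski dense $\G$ he also showed that $\spec$ contains a real point $\lambda_\G$ dominating $\Re\spec$, and that $\psi_\G=\rho+\lambda_\G$ on the opposition invariant part of the face containing $\lambda_\G$.

The function $\psi_\G$ counts elements in open cones.
The exponents in \eqref{eq:WW} only count elements in tubes of bounded width, and in general there can be far fewer of these (see Example~\ref{ex:slow}).
We show that tubes suffice for every $G$ and that the resulting bound is always attained.

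Let $(v_\alpha)_{\alpha\in\Pi}$ be the basis of $\mf a$ dual to the simple roots, $\iota$ the opposition involution, and $u_\alpha$ the unit vector in the direction of $v_\alpha+v_{\iota\alpha}$. Put
\begin{equation}\label{eq:delta}
\delta_\alpha=\sup_{R>0}\ \inf\Big\{s\in\R\colon\sum_{\g\in\G,\ \dist(\mu_+(\g),\R_{\geq0}u_\alpha)\leq R}e^{-s\|\mu_+(\g)\|}<\infty\Big\},
\end{equation}
and let $\xi_\G\in\mf a^\ast$ be the $\iota$-invariant functional with
\begin{equation}\label{eq:xi}
\xi_\G(u_\alpha)=\max(0,\delta_\alpha-\rho(u_\alpha)),\qquad\alpha\in\Pi .
\end{equation}

\begin{theorem*}[Theorems~\ref{thm:count} and \ref{thm:main}, Corollary~\ref{cor:tempered}]
Let $G$ be a connected non-compact semisimple Lie group with finite center and $\G\leq G$ discrete.
Let $\lambda_\G$ be the point of $\ov{\mf a_+^\ast}$ closest to $\xi_\G$. Then
\[
\lambda_\G\in\spec\subseteq\conv(W\lambda_\G)+i\mf a^\ast .
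\]
Moreover:
\begin{enumerate}
\item If $\delta_\alpha\leq\rho(u_\alpha)$ for all $\alpha\in\Pi$, then $L^2(\G\backslash G)$ is tempered and $\spec=i\mf a^\ast$.
\item Otherwise $\langle\lambda_\G,\alpha\rangle>0$ for some $\alpha\in\Pi$. For every such $\alpha$ and every $r>0$,
\[
\lim_{t\to\infty}\tfrac1t\log\#\{\g\in\G\mid\|\mu_+(\g)-tu_\alpha\|\leq r\}=\delta_\alpha=(\rho+\lambda_\G)(u_\alpha),
\]
and there is $\kappa>0$ with $\dist(tu_\alpha,\mu_+(\G))\leq e^{-\kappa t}$ for all large $t$.
\end{enumerate}
\end{theorem*}

For two rank one factors the $\delta_\alpha$ are $\delta_1$ and $\delta_2$, and $\lambda_\G=\xi_\G$.
So the theorem contains \eqref{eq:WW}.
It adds that the real corners of that region belong to $\spec$, and that \eqref{eq:WW} is an equality if $\delta_i\leq\|\rho_i\|$ for $i=1,2$.
We prove everything except the equality $\spec=i\mf a^\ast$ for all closed subgroups.

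That equality is the case $G_1=\{e\}$ of the next result, which replaces the assumption on the injectivity radius.

\begin{theorem*}[Theorem~\ref{thm:imaginary}]
Let $\G\leq G_1\times G_2$ be discrete, where $G_2$ has trivial center and no compact factors.
If $\delta_\alpha\leq\rho(u_\alpha)$ for all simple roots $\alpha$ of $G_2$, then
\[
\spec\big((\G\cap G_1)\backslash G_1/K_1\big)\times i\mf a_2^\ast\subseteq\spec .
\]
Equality holds if the projection of $\G$ to $G_2$ is discrete.
\end{theorem*}

Call $\G$ \emph{$\alpha$-divergent} if $\alpha(\mu_+(\g))\to\infty$ as $\g$ leaves the finite subsets of $\G$.

\begin{corollary*}[Corollary~\ref{cor:divergent}]
If $\G$ is $\alpha$-divergent and $\beta$-divergent for simple roots $\alpha$ and $\beta\notin\{\alpha,\iota\alpha\}$, then $L^2(\G\backslash G)$ is tempered and $\spec=i\mf a^\ast$.
\end{corollary*}

This extends the result on selfjoinings in \cite{WW} to all $G$.
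The temperedness statement of \cite{Wol} needs $\mu_+(\G)$ to leave the two walls at linear speed, whereas here no speed is required.
One root is not enough, by the examples of Fr\k{a}czyk and Oh \cite{FO}.
When $\lambda_\G\neq0$ we do not determine the set $\spec$ in general, and the exponents $\delta_\alpha$ do not suffice to do so (see Example~\ref{ex:basic}).

The relevance of the directions $u_\alpha$ was discovered in \cite{Wol}.
To pass from cones to tubes we use a positivity property of spherical functions along these directions.
For the spectral parameters with the slowest decay, the leading exponent is real and the leading coefficient is positive.
Hence their contributions to a smoothed orbit count cannot cancel.

For the second theorem we insert short loops into a random path, an idea used for Ramanujan graphs by Ab\'ert, Glasner, and Vir\'ag \cite{AGV}.
We combine it with a contraction inequality of Eskin and Margulis \cite{EM}.
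It follows that tempered quotients have infinite injectivity radius.
This consequence was known in rank one by Gekhtman and Levit \cite{GL}, for simple groups of higher rank by Fr\k{a}czyk and Gelander \cite{FG}, and for Borel Anosov subgroups by \cite{EO}.
We do not use these results.

\subsection*{Outline of the article}
Section~\ref{sec:prelim} contains the asymptotics of spherical functions along a ray and the positivity property.
In Section~\ref{sec:spectra} we obtain the extremal point of the spectrum by a Perron--Frobenius argument.
In Section~\ref{sec:tubes} we prove the theorems above, give examples, and compare $\delta_\alpha$ with the growth indicator function.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting}\label{sec:setting}
Let $G=KAN$ be an Iwasawa decomposition of a connected non-compact semisimple Lie group with finite center.
Define $H\colon G\to\mf a$ by $g\in Ke^{H(g)}N$, and let $n=\dim G/K$.
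We write $\Sigma\supseteq\Sigma^+\supseteq\Pi$ for the restricted, positive, and simple roots, $m_\beta$ for the multiplicities, and $\rho=\frac12\sum_{\beta\in\Sigma^+}m_\beta\beta$.
The Weyl group is $W$, its longest element is $w_0$, and $\iota=-w_0$.
Inner products come from the Killing form and the Cartan involution.
The letters $c,C$ denote positive constants that may change from line to line.

The Cartan projection is defined by $g\in Ke^{\mu_+(g)}K$ and satisfies
\begin{equation}\label{eq:lip}
\|\mu_+(xgy)-\mu_+(g)\|\leq\|\mu_+(x)\|+\|\mu_+(y)\|.
\end{equation}
We put $B_r=\{g\in G\mid\|\mu_+(g)\|\leq r\}$.
In the coordinate $Y=\mu_+(g)$ the Haar measure has density $\prod_{\beta\in\Sigma^+}\sinh^{m_\beta}\beta(Y)\leq e^{2\rho(Y)}$.

Elements of $\ov{\mf a_+^\ast}$ are called dominant.
We write $\xi\leq\nu$ if this inequality holds on $\ov{\mf a_+}$.
Equivalently, all coefficients in $\nu-\xi=\sum_{\alpha\in\Pi}(\nu-\xi)(v_\alpha)\,\alpha$ are non-negative.
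For dominant $\xi,\nu$ this is equivalent to $\xi\in\conv(W\nu)$ \cite[Ch.~IV Lemma~8.3]{Hel}.

\begin{lemma}\label{la:order}
Let $\xi,\nu$ be dominant. If $\xi(v_\alpha)\leq\nu(v_\alpha)$ for all $\alpha\in\Pi$ with $\langle\xi,\alpha\rangle>0$, then $\xi\leq\nu$.
\end{lemma}
\begin{proof}
Write $\xi-\nu=\eta_+-\eta_-$, where $\eta_\pm$ are non-negative combinations of disjoint sets of simple roots.
The assumption gives $\langle\xi,\eta_+\rangle=0$.
Hence $\|\eta_+\|^2=\langle\eta_-,\eta_+\rangle-\langle\nu,\eta_+\rangle\leq0$.
\end{proof}

\subsection{Spherical functions}
The spherical function $\phi_\lambda(g)=\int_Ke^{(\lambda-\rho)H(gk)}\,dk$ depends only on the orbit $W\lambda$.
We always choose the representative $\lambda\in\mf a_\C^\ast$ with dominant real part.
Then
\begin{equation}\label{eq:phibound}
|\phi_\lambda(e^Y)|\leq C(1+\|Y\|)^de^{(\Re\lambda-\rho)(Y)},\qquad Y\in\ov{\mf a_+},
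\end{equation}
with $C,d$ depending only on $G$ \cite[Prop.~7.15]{Kna}.

If $\phi_\lambda$ is of positive type, then $|\phi_\lambda|\leq1$, $\Re\lambda\leq\rho$, and $-\ov\lambda\in W\lambda$ (see \cite[Sec.~3.1]{WW}).
In this case the Laplace eigenvalue of $\phi_\lambda$ is
\begin{equation}\label{eq:laplace}
\|\rho\|^2-\|\Re\lambda\|^2+\|\Im\lambda\|^2\geq\|\Im\lambda\|^2 .
\end{equation}
We also use the theorem of Furstenberg and Karpelevich that a non-negative spherical function has a real parameter $\lambda\in\mf a^\ast$ (see \cite{Fur} and \cite[Sec.~3]{EO}).

\subsection{The partial c-function}
Let $0\neq u\in\ov{\mf a_+}$ and put
\begin{gather*}
\Sigma_u=\{\beta\in\Sigma\mid\beta(u)>0\},\qquad \ov N_u=\exp\textstyle\bigoplus_{\beta\in\Sigma_u}\mf g_{-\beta},\\
\mc D_u=\{\xi\in\ov{\mf a_+^\ast}\mid\langle\xi,\alpha\rangle>0\text{ for all }\alpha\in\Pi\cap\Sigma_u\}.
\end{gather*}
If $\Re\langle\lambda,\beta\rangle>0$ for all $\beta\in\Sigma_u$, then the integral
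\[
\cf_u(\lambda)=\int_{\ov N_u}e^{-(\lambda+\rho)H(\ov n)}\,d\ov n
\]
converges absolutely. We normalize it by $\cf_u(\rho)=1$.
The Gindikin--Karpelevich formula \cite[Ch.~IV \S6]{Hel} states that
\begin{equation}\label{eq:GK}
\cf_u(\lambda)=c\prod_{\beta}\frac{2^{-z_\beta}\,\Gamma(z_\beta)}{\Gamma(\frac14m_\beta+\frac12+\frac12z_\beta)\,\Gamma(\frac14m_\beta+\frac12m_{2\beta}+\frac12z_\beta)},\qquad z_\beta=\frac{\langle\lambda,\beta\rangle}{\langle\beta,\beta\rangle},
\end{equation}
where $\beta$ runs through the indivisible roots in $\Sigma_u$.
In particular $\cf_u$ has no zeros in this domain, which contains $\mc D_u+i\mf a^\ast$.

We need the classical limit formula for $\phi_\lambda$ with an error term that is uniform in $\Im\lambda$.

\begin{lemma}\label{la:asymp}
For every compact $\mc C\subseteq\mc D_u$ there are $C,\eta>0$ such that for $\Re\lambda\in\mc C$ and $t\geq0$
\[
\big|e^{-t(\lambda-\rho)(u)}\phi_\lambda(e^{tu})-\cf_u(\lambda)\big|\leq C(1+\|\lambda\|)e^{-\eta t}.
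\]
\end{lemma}
\begin{proof}
Let $K_u$ be the centralizer of $u$ in $K$ and $F(g)=e^{(\lambda-\rho)H(e^{tu}g)-(\lambda+\rho)H(g)}$.
Under right translation by the minimal parabolic subgroup, $F$ transforms by $e^{-2\rho}$.
Therefore $\int_KF(k)\,dk=\int_{\ov N_u}\int_{K_u}F(\ov nk)\,dk\,d\ov n$.
Moreover $F(\ov nk)=F(k^{-1}\ov nk)$ for $k\in K_u$, and conjugation by $K_u$ preserves $d\ov n$.
With $H_t=H(e^{tu}\ov ne^{-tu})$ this gives
\begin{equation}\label{eq:Nbar}
\phi_\lambda(e^{tu})=e^{t(\lambda-\rho)(u)}\int_{\ov N_u}e^{(\lambda-\rho)(H_t)}e^{-(\lambda+\rho)(H_0)}\,d\ov n .
\end{equation}

For $\alpha\in\Pi$ let $e_\alpha\in\bigwedge\mf g$ be a unit vector in the top exterior power of $\bigoplus_{\beta(v_\alpha)>0}\mf g_\beta$.
It is fixed by $N$, and its weight $\Lambda_\alpha$ is a positive multiple of the fundamental weight of $\alpha$.
Thus $\|ge_\alpha\|=e^{\Lambda_\alpha(H(g))}$.
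Let $c_0=\min_{\beta\in\Sigma_u}\beta(u)$.
For $\ov n\in\ov N_u$, the vector $\ov ne_\alpha-e_\alpha$ lies in the sum of the eigenspaces of $u$ with eigenvalue at most $\Lambda_\alpha(u)-c_0$.
These eigenspaces are orthogonal to each other and to $e_\alpha$, so
\[
1\leq e^{2\Lambda_\alpha(H_t)}\leq1+e^{-2c_0t}\big(e^{2\Lambda_\alpha(H_0)}-1\big).
\]
It follows that $0\leq\nu(H_t)\leq\nu(H_0)$ for all dominant $\nu$.
Since $\log(1+x)\leq x^s/s$ for $0<s\leq1$, we also get
\[
\|H_t\|\leq C_se^{-2c_0st}\sum_{\alpha\in\Pi}e^{2s\Lambda_\alpha(H_0)}.
\]

Choose a small positive multiple $\zeta$ of $\langle u,\cdot\rangle$ such that $\rho-\zeta$ and $\xi-\zeta$ are dominant for all $\xi\in\mc C$.
For $\xi=\Re\lambda\in\mc C$ we then have $\max(0,(\xi-\rho)(H_t))\leq(\xi-\zeta)(H_0)$.
By \eqref{eq:Nbar} and $|e^z-1|\leq|z|e^{\max(0,\Re z)}$, the difference in the lemma is at most
\[
\|\lambda-\rho\|\int_{\ov N_u}\|H_t\|e^{-(\zeta+\rho)(H_0)}\,d\ov n\leq C_s\|\lambda-\rho\|e^{-2c_0st}\sum_{\alpha\in\Pi}\cf_u(\zeta-2s\Lambda_\alpha).
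\]
The last integrals converge for small $s$, because $\langle\zeta,\beta\rangle>0$ for $\beta\in\Sigma_u$.
\end{proof}

The next lemma is the positivity property mentioned in the introduction.

\begin{lemma}\label{la:positive}
Suppose that $\iota u=u$, $\Re\lambda\in\mc D_u$, and $-\ov\lambda\in W\lambda$. Then $\lambda(u)\in\R$ and $\cf_u(\lambda)>0$.
\end{lemma}
\begin{proof}
Let $w\lambda=-\ov\lambda$ and $\xi=\Re\lambda$.
Then $w_0w\xi=\iota\xi$ is dominant and lies in $W\xi$, so it equals $\xi$.
The stabilizer of $\xi$ in $W$ is generated by the reflections in the simple roots orthogonal to $\xi$.
These fix $u$, since $\xi\in\mc D_u$.
Hence $wu=w_0u=-u$.

Thus $\tau=-w$ satisfies $\tau u=u$ and $\tau\lambda=\ov\lambda$, which shows $\lambda(u)\in\R$.
Moreover $\tau$ permutes $\Sigma_u$ and preserves multiplicities.
For $\lambda_s=\xi+is\Im\lambda$, formula \eqref{eq:GK} gives $\ov{\cf_u(\lambda_s)}=\cf_u(\tau\lambda_s)=\cf_u(\lambda_s)$.
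So $s\mapsto\cf_u(\lambda_s)$ is real, continuous, and nowhere zero. It is positive at $s=0$, hence at $s=1$.
\end{proof}

\section{Spectra for locally symmetric spaces}\label{sec:spectra}

In this section and in Section~\ref{sec:counting}, $\G$ is any closed subgroup of $G$.

\subsection{Plancherel spectrum}
Let $d\g$ be a left Haar measure on $\G$, with $d(\g\g_0)=\md(\g_0)\,d\g$.
As in \cite{BL} we use the inversion invariant measure $d\omega=\md(\g)^{-1/2}d\g$.
For discrete $\G$ this is the counting measure. In general the sum in \eqref{eq:delta} is to be read as an integral against $\omega$.

Let $C_c(\G\backslash G)$ be the space of continuous functions $F$ on $G$ that have compact support modulo $\G$ and satisfy $F(\g x)=\md(\g)^{-1/2}F(x)$.
The averaging map $\mc Ab(x)=\int_\G b(\g x)\,d\omega(\g)$ sends $C_c(G)$ onto this space.
Its completion for the inner product $\langle F,\mc Ab\rangle=\int_GF\,\ov b$ is $L^2(\G\backslash G)$.
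We denote by $\pi$ the unitary representation by right translations.

Let $\mc M$ be the commutative convolution algebra of compactly supported bi-$K$-invariant measures, and $\mc M_+$ the set of its non-zero positive elements.
Let $\sigma_g\in\mc M_+$ be the probability measure on $KgK$, and put $\widehat\varphi(\lambda)=\int\phi_\lambda\,d\varphi$.
The direct integral decomposition of $\pi$ gives a projection valued measure on $\mf a_\C^\ast/W$ which represents $\pi(\varphi)$ on $L^2(\G\backslash G)^K$ by the function $\widehat\varphi$.
Its support is $\spec$, and $\phi_\lambda$ is of positive type for $\lambda\in\spec$.
For discrete torsion-free $\G$ this is the joint spectrum of the invariant differential operators \cite[Sec.~3.3]{WW}.
Note that $\|\pi(\varphi)\|=\sup_{\spec}|\widehat\varphi|$.

Fix a smooth function $\chi\geq0$ supported in $[-1,1]$ with $\chi(0)>0$.
For $0<r\leq1$ let $b_r(g)$ be the multiple of $\chi(\|\mu_+(g)\|^2/r^2)$ with integral $1$.
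It is smooth, symmetric, and bi-$K$-invariant, and it satisfies $b_r\leq Cr^{-n}$ and $|\Delta b_r|\leq Cr^{-n-2}$.
Let $f_r=\mc Ab_r$ and let $m_r$ be the spectral measure of $f_r$.
Unfolding gives
\begin{equation}\label{eq:pretrace}
\int_\G b_r*\varphi*b_r\,d\omega=\langle\pi(\varphi)f_r,f_r\rangle=\int\widehat\varphi\,dm_r,\qquad\varphi\in\mc M .
\end{equation}

\subsection{The extremal point of the spectrum}
For Zariski dense discrete $\G$, the existence of an extremal point is due to Wolf \cite{Wol}.
We need it for all $\G$, and we need it to lie in $\supp m_1$.
From now on $\lambda_\G$ denotes the point given by the next proposition.
Theorem~\ref{thm:main} will identify it with the point defined in the introduction.

\begin{proposition}\label{prop:top}
There is a dominant $\iota$-invariant $\lambda_\G\in\supp m_1\subseteq\spec$ such that $\|\pi(\varphi)\|=\widehat\varphi(\lambda_\G)$ for all $\varphi\in\mc M_+$, and $\Re\lambda\leq\lambda_\G$ for all $\lambda\in\spec$.
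The representation $\pi$ is tempered if and only if $\lambda_\G=0$.
\end{proposition}
\begin{proof}
Write $f=f_1$.
We have $\pi(1_{B_s})F(x)=\int_{xB_s}F$, and $xB_s\supseteq B_1$ for $x\in B_{s-1}$.
For $F\in C_c(\G\backslash G)$ this implies
\begin{align}
|F|&\leq C_F\,\pi(1_{B_s})f&&\text{if }\supp F\subseteq\G B_{s-1},\label{eq:dom}\\
\pi(1_{B_2})F&\geq c\,\langle F,f\rangle f&&\text{if }F\geq0,\label{eq:minor}
\end{align}
with $c$ independent of $F$.
Indeed, by equivariance it suffices to check the two inequalities on $B_{s-1}$ and $B_1$, respectively.

Let $\varphi\in\mc M_+$.
The operator $\pi(\varphi)$ is non-zero and normal, preserves positivity, and commutes with $\pi(1_{B_s})$.
By \eqref{eq:dom} we have $\|\pi(\varphi)^jF\|\leq C_F'\|\pi(\varphi)^jf\|$ for all $j$ and a dense set of $F$.
The spectral theorem yields
\begin{equation}\label{eq:norm}
\|\pi(\varphi)\|=\lim_{j\to\infty}\|\pi(\varphi)^jf\|^{1/j}=\sup_{\supp m_1}|\widehat\varphi| .
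\end{equation}
Let also $\psi\in\mc M_+$, and put $P=\pi(\varphi)^\ast\pi(\varphi)$ and $Q=\pi(\psi)^\ast\pi(\psi)$.
By \eqref{eq:minor},
\[
c\,\langle P^jf,f\rangle\langle f,Q^jf\rangle\leq\langle\pi(1_{B_2})P^jf,Q^jf\rangle\leq C\|PQ\|^j .
\]
Taking $j$-th roots and using \eqref{eq:norm} gives $\|P\|\|Q\|\leq\|PQ\|$. Therefore
\begin{equation}\label{eq:mult}
\|\pi(\varphi*\psi)\|=\|\pi(\varphi)\|\,\|\pi(\psi)\| .
\end{equation}

Consider the closed sets $Z(\varphi)=\{\lambda\in\supp m_1\mid|\widehat\varphi(\lambda)|=\|\pi(\varphi)\|\}$.
If $\varphi$ is smooth, then $\widehat\varphi$ vanishes at infinity on $\spec$ by \eqref{eq:laplace}, so $Z(\varphi)$ is compact and non-empty.
By \eqref{eq:mult}, the set $Z(b_1*\varphi_1*\dots*\varphi_j)$ is contained in $Z(b_1)\cap Z(\varphi_1)\cap\dots\cap Z(\varphi_j)$.
By compactness some $\lambda_\G$ lies in $Z(\varphi)$ for all $\varphi\in\mc M_+$.

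Suppose that $z=\phi_{\lambda_\G}(g)\notin[0,\infty[$ for some $g$.
Choose $j\geq1$ with $\Re z^j\leq0$.
The polynomial $p(x)=(x^j-z^j)(x^j-\ov z^j)$ has non-negative coefficients.
So $p(\sigma_g)\in\mc M_+$, but $\|\pi(p(\sigma_g))\|=|p(z)|=0$, which is impossible.
Hence $\phi_{\lambda_\G}\geq0$ and $\lambda_\G$ is real.
The norm formula follows, and $-\lambda_\G\in W\lambda_\G$ gives $\iota\lambda_\G=\lambda_\G$.

For $\lambda\in\spec$ we get $|\phi_\lambda(g)|\leq\|\pi(\sigma_g)\|=\phi_{\lambda_\G}(g)$.
If $\langle\Re\lambda,\alpha\rangle>0$, then Lemma~\ref{la:asymp} with $u=v_\alpha$, the non-vanishing of $\cf_u$, and \eqref{eq:phibound} imply $\Re\lambda(v_\alpha)\leq\lambda_\G(v_\alpha)$.
Lemma~\ref{la:order} gives $\Re\lambda\leq\lambda_\G$.

If $\lambda_\G=0$, then by \eqref{eq:dom} the matrix coefficients of $C_c(\G\backslash G)$ are $O(\phi_0)$.
They lie in $L^{2+\eps}(G)$ for all $\eps>0$, so $\pi$ is tempered \cite{CHH}.
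Conversely, temperedness implies $\spec\subseteq i\mf a^\ast$ and thus $\lambda_\G=0$.
\end{proof}

\section{The spectrum and growth in tubes}\label{sec:tubes}

\subsection{Counting near a ray}\label{sec:counting}
For $Y\in\ov{\mf a_+}$ and $r>0$ let
\[
N_\G(Y,r)=\omega\{\g\in\G\mid\|\mu_+(\g)-Y\|\leq r\}.
\]

\begin{theorem}\label{thm:count}
Let $\G\leq G$ be closed.
\begin{enumerate}
\item For all $Y\in\ov{\mf a_+}$ and $R>0$ we have $N_\G(Y,R)\leq C_R(1+\|Y\|)^de^{(\rho+\lambda_\G)(Y)}$.
\item Let $0\neq u\in\ov{\mf a_+}$ satisfy $\iota u=u$ and $\lambda_\G\in\mc D_u$.
There is $\kappa>0$ such that for every $\eps>0$, all sufficiently large $t$, and all $r\in[e^{-\kappa t},1]$
\[
N_\G(tu,r)\geq r^ne^{t((\rho+\lambda_\G)(u)-\eps)} .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varphi$ be the indicator function of $\{g\mid\|\mu_+(g)-Y\|\leq R+2\}$.
By \eqref{eq:lip}, $b_1*\varphi*b_1=1$ wherever $\|\mu_+-Y\|\leq R$.
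So \eqref{eq:pretrace} and Proposition~\ref{prop:top} give $N_\G(Y,R)\leq\|f_1\|^2\widehat\varphi(\lambda_\G)$.
Now (1) follows from \eqref{eq:phibound}.

For (2) put $\theta=(\lambda_\G-\rho)(u)$ and $\Phi_r(t)=\int\phi_\lambda(e^{tu})\,dm_r(\lambda)$.
This is the number \eqref{eq:pretrace} for $\varphi=\sigma_g$ and $g=e^{tu}$.
We estimate it from both sides.

\emph{Step 1: The geometric side.}
By commutativity,
\[
b_r*\sigma_g*b_r(x)\leq Cr^{-n}\,\sigma_g*1_{B_2}(x)=Cr^{-n}\sigma_g(xB_2).
\]
For $y\in KxB_1$ we have $\sigma_g(xB_2)\leq\sigma_g(yB_3)$.
Integrating over $y$ gives $\sigma_g(xB_2)\vol(KxB_1)\leq\vol(B_3)$.
The set $KxB_1$ contains all $y$ with $\|\mu_+(y)-\mu_+(x)\|\leq1$, so its volume is at least $ce^{2\rho(\mu_+(x))}$.
Finally, $b_r*\sigma_g*b_r$ is supported where $\|\mu_+-tu\|\leq2r$. Hence
\begin{equation}\label{eq:geom}
\Phi_r(t)\leq Cr^{-n}e^{-2t\rho(u)}N_\G(tu,2r).
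\end{equation}

\emph{Step 2: Negative contributions are small.}
Let $\mc C$ be the compact set of dominant $\xi\leq\lambda_\G$ with $(\lambda_\G-\xi)(u)\leq\eta_0$.
For $\xi\in\mc C$ write $\lambda_\G-\xi=\sum c_\alpha\alpha$ with $c_\alpha\geq0$.
If $\alpha(u)>0$, then $c_\alpha\leq\eta_0/\alpha(u)$ and
\[
\langle\xi,\alpha\rangle\geq\langle\lambda_\G,\alpha\rangle-c_\alpha\|\alpha\|^2 .
\]
Since $\lambda_\G\in\mc D_u$, we can fix $\eta_0>0$ so small that $\mc C\subseteq\mc D_u$.

Let $\lambda\in\spec$.
If $\Re\lambda\in\mc C$, then Lemma~\ref{la:asymp} applies, and its main term is positive by Lemma~\ref{la:positive}.
Otherwise $\Re\lambda(u)<\lambda_\G(u)-\eta_0$ and we use \eqref{eq:phibound}.
Thus there is $\eta>0$ with
\begin{equation}\label{eq:neg}
\Re\phi_\lambda(e^{tu})\geq-C(1+\|\lambda\|)e^{t(\theta-\eta)},\qquad\lambda\in\spec,\ t\geq0 .
\end{equation}
To integrate this we use \eqref{eq:laplace}, which gives
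\begin{equation}\label{eq:sobolev}
\int(1+\|\lambda\|)\,dm_r\leq C\langle(1+\Delta)f_r,f_r\rangle=C\int_\G((1+\Delta)b_r)*b_r\,d\omega\leq Cr^{-n-2}.
\end{equation}

\emph{Step 3: The contribution near $\lambda_\G$.}
We may assume $\eps<\eta$.
By Lemmas~\ref{la:asymp} and \ref{la:positive} there is a neighborhood $U$ of $\lambda_\G$ in $\spec$ on which $\Re\phi_\lambda(e^{tu})\geq ce^{t(\theta-\eps/2)}$ for all large $t$.
As $\phi_{\lambda_\G}>0$, we can shrink $U$ so that $\Re\phi_\lambda\geq c$ on $B_1$ for $\lambda\in U$.
Then $|\widehat b_r|\geq c$ on $U$ for all $r\leq1$.

The identity $\pi(b_1)f_r=\pi(b_r)f_1$ gives $m_r\geq|\widehat b_1|^2m_r=|\widehat b_r|^2m_1$.
So $m_r(U)\geq c^2m_1(U)$, which is positive because $\lambda_\G\in\supp m_1$.
Together with \eqref{eq:neg} and \eqref{eq:sobolev} we obtain, for large $t$ and all $r\leq 1$,
\[
\Phi_r(t)\geq c_\eps e^{t(\theta-\eps/2)}-Cr^{-n-2}e^{t(\theta-\eta)} .
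\]
Put $\kappa=\eta/(2n+4)$.
For $2r\geq e^{-\kappa t}$ the second term is $O(e^{t(\theta-\eta/2)})$, which is negligible compared with the first.
Now \eqref{eq:geom} proves (2).
\end{proof}

\begin{theorem}\label{thm:main}
Let $\G\leq G$ be closed, and define $\delta_\alpha$ and $\xi_\G$ by \eqref{eq:delta} and \eqref{eq:xi}.
Then $\delta_\alpha\leq(\rho+\lambda_\G)(u_\alpha)$ for all $\alpha\in\Pi$, with equality if $\langle\lambda_\G,\alpha\rangle>0$.
Moreover, $\lambda_\G$ is the point of $\ov{\mf a_+^\ast}$ closest to $\xi_\G$, and
\[
\lambda_\G\in\spec\subseteq\conv(W\lambda_\G)+i\mf a^\ast .
\]
\end{theorem}
\begin{proof}
The tube of radius $R$ is covered by the balls of radius $R+1$ around the points $ju_\alpha$, $j=0,1,2,\dots$.
So the inequality follows from Theorem~\ref{thm:count}(1).
If $\langle\lambda_\G,\alpha\rangle>0$, then $\lambda_\G\in\mc D_{u_\alpha}$ by $\iota$-invariance, and Theorem~\ref{thm:count}(2) gives equality.

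Write $\lambda_\G-\xi_\G=\sum c_\alpha\alpha$.
By $\iota$-invariance, $c_\alpha$ is a positive multiple of $(\lambda_\G-\xi_\G)(u_\alpha)$.
Since $\lambda_\G(u_\alpha)\geq0$, the first part shows that $c_\alpha\geq0$ and $c_\alpha\langle\lambda_\G,\alpha\rangle=0$.
For dominant $\nu$ we get
\[
\langle\xi_\G-\lambda_\G,\nu-\lambda_\G\rangle=-\sum c_\alpha\langle\alpha,\nu\rangle\leq0 .
\]
This characterizes the closest point.
The remaining assertion is part of Proposition~\ref{prop:top}.
\end{proof}

\subsection{The imaginary part of the spectrum}
In this subsection $G=G_1\times G_2$ and $\G$ is discrete.
The factor $G_1$ may be trivial, while $G_2$ is non-trivial, has trivial center, and has no compact factors.

For $x\in G_2$ let $\ell(x)=\rho(\mu_+(x))$.
This function is comparable to $\|\mu_+(x)\|$ and invariant under inversion.
It is subadditive, because $e^{2\ell(x)}$ is the operator norm of $x$ on $\bigwedge^{\dim\mf n_2}\mf g_2$.
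The spherical function $\phi=\phi_{\rho_2/2}$ of $G_2$ satisfies
\begin{equation}\label{eq:half}
e^{-\ell/2}\leq\phi\leq Ce^{-\ell/2}.
\end{equation}
The lower bound follows from $\rho(H(xk))\leq\ell(x)$, and the upper bound from \eqref{eq:Nbar} with $u$ regular.

The first lemma is a form of the contraction inequality in \cite{EM}.

\begin{lemma}\label{la:drift}
There are $a\in G_2$, $0<\vartheta<1$, and a continuous function $V\colon G_2\setminus\{e\}\to\,]0,\infty[$ such that
\[
\int_{K_2}V(akhk^{-1}a^{-1})\,dk\leq\vartheta V(h),\qquad\sup_{k\in K_2}V(akhk^{-1}a^{-1})\leq CV(h).
\]
For every $R>0$, the function $V$ is bounded away from $0$ on $B_R$ and bounded outside $B_R$.
\end{lemma}
\begin{proof}
Let $G_2$ act on $\operatorname{End}(\mf g_2)$ by conjugation.
The orthogonal complement $E$ of the space of fixed vectors is invariant.
Fix a regular $u$ in the positive chamber of $\mf a_2$, and let $p$ be the orthogonal projection of $E$ onto the sum of the eigenspaces of $u$ with positive eigenvalue.

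Suppose that $p(K_2v)=0$ for some $v\in E$.
Then $G_2v=\ov N_2A_2K_2v\subseteq\ker p$.
As $u$ has trace zero on the span of $G_2v$, it acts trivially there.
The same then holds for the ideal generated by $u$, which is $\mf g_2$. So $v=0$.

Hence for $v\neq0$ the analytic function $k\mapsto p(kv)$ vanishes only on a null set.
By compactness of the unit sphere, the measure of $\{k\mid\|p(kv)\|\leq\eps\}$ tends to $0$ with $\eps$, uniformly in unit vectors $v$.
Now $\|e^{tu}kv\|\geq\max(e^{ct}\|p(kv)\|,e^{-Ct})$.
So for $a=e^{tu}$ with $t$ large we have $\int\log\|akv\|\,dk\geq1$ for all unit vectors $v$.
A Taylor expansion in $s$ shows that $\int\|akv\|^{-s}\,dk\leq1-s/2$ for a small $s>0$ independent of $v$.

Let $v(h)$ be the $E$-component of $\Ad(h)$. It is non-zero for $h\neq e$ since the center is trivial.
Put $V(h)=\|v(h)\|^{-s}$. Only the bound outside $B_R$ remains to be checked.
Suppose that $v(h_j)\to0$.
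On each simple ideal, $\Ad(h_j)$ is then a real or complex scalar up to an error tending to $0$.
These scalars are bounded, since the determinant is $1$.
So $(h_j)$ is bounded and its accumulation points are central. This means $h_j\to e$.
\end{proof}

For $x\in G_2$ and $s>0$ put
\[
S(x,s)=\#\{\g\in\G\mid\|\mu_+(\g_1)\|\leq s,\ \ell(\g_2x)\leq\ell(x)+s\}.
\]

\begin{lemma}\label{la:poly}
Suppose that $\lambda_\G$ vanishes on $\mf a_2$. Then $\int_{K_2}S(kx,s)\,dk\leq C_s(1+\ell(x))^D$, where $D$ depends only on $G_2$.
\end{lemma}
\begin{proof}
Let $\Omega=\{g\in G\mid\|\mu_+(g_1)\|\leq s,\ \ell(g_2)\leq\ell(x)+s\}$.
The integral equals $\sum_\g1_\Omega*\sigma_{x^{-1}}(\g)$, and $1_\Omega\leq b_1*1_{B_1\Omega B_1}*b_1$.
By \eqref{eq:pretrace} and Proposition~\ref{prop:top} it is therefore at most
\[
\|f_1\|^2\,\phi_{\lambda_\G}(x^{-1})\int_{B_1\Omega B_1}\phi_{\lambda_\G}(g)\,dg .
\]
The assumption and \eqref{eq:phibound} give $\phi_{\lambda_\G}(g)\leq C(1+\ell(g_2))^de^{-\ell(g_2)}$.
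So the last integral is at most $C_s(1+\ell(x))^{d+\dim\mf a_2}e^{\ell(x)}$, and we can take $D=2d+\dim\mf a_2$.
\end{proof}

\begin{theorem}\label{thm:imaginary}
Suppose that $\delta_\alpha\leq\rho(u_\alpha)$ for all simple roots $\alpha$ of $G_2$, and let $\G_1=\G\cap G_1$.
Then for every $R>0$ there is $x\in G_2$ with $x^{-1}\G x\cap B_R=\G_1\cap B_R$.
Consequently $L^2(\G_1\backslash G_1)\otimes L^2(G_2)$ is weakly contained in $L^2(\G\backslash G)$, and
\[
\spec(\G_1\backslash G_1/K_1)\times i\mf a_2^\ast\subseteq\spec .
\]
Equality holds if the projection of $\G$ to $G_2$ is discrete.
\end{theorem}
\begin{proof}
The functional $\xi_\G$ vanishes on $\mf a_2$, and by Theorem~\ref{thm:main} so does $\lambda_\G$.
Let $\G_R=\{\g\in\G\mid\g_1\in B_R,\ \g_2\neq e\}$.
Call $\g\in\G_R$ \emph{short at} $x\in G_2$ if $x^{-1}\g_2x\in B_R$.
At most $S(x,s_0)$ elements are short at $x$, where $s_0=R\max(1,\|\rho\|)$.

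For the first assertion it suffices to find a point at which no element is short.
Suppose there is none, and let $\g(x)$ be the first element that is short at $x$ in a fixed enumeration of $\G_R$.

Let $k_1,k_2,\dots$ be independent Haar distributed elements of $K_2$.
With $a$ as in Lemma~\ref{la:drift}, put $x_0=e$ and $x_i=x_{i-1}k_i^{-1}a^{-1}$.
For $i\geq1$ the law of $x_i$ is left $K_2$-invariant, and $\ell(x_i)\leq i\ell(a)$.
So Lemma~\ref{la:poly} gives
\begin{equation}\label{eq:poly}
\E\,S(x_i,s)\leq C_s(1+i)^D .
\end{equation}
We will contradict this by multiplying short elements found along the path.

\emph{Step 1: A given element is unlikely to be short later.}
For $\g\in\G_R$ let $V_i(\g)=V(x_i^{-1}\g_2x_i)$.
Let $M_i$ be the sum of $V_i(\g)$ over the elements that are short at $x_i$.
If $\g$ is not short at $x_i$, then $V_i(\g)\leq C$ and $V_{i+1}(\g)\leq C$.
Hence Lemma~\ref{la:drift} gives
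\[
\E M_{i+1}\leq\vartheta\,\E M_i+C\,\E\,S(x_{i+1},s_0),
\]
and therefore $\E M_i\leq C(1+i)^D$.
For every $\g\in\G_R$ we have $V_i(\g)\leq C+M_i$.
Since $V\geq c$ on $B_R$, Lemma~\ref{la:drift} and Markov's inequality yield
\begin{equation}\label{eq:escape}
\mathbb P(\g\text{ is short at }x_{i+T}\mid k_1,\dots,k_i)\leq C\vartheta^T(1+M_i).
\end{equation}

\emph{Step 2: The products are distinct.}
Fix an integer $q>2D$ and let $T$ be a large integer.
Put $\g^{(j)}=\g(x_{jT})$.
For $J\subseteq\{1,\dots,T-1\}$ with $|J|\leq q$, let $\g^J$ be the product of the $\g^{(j)}$, $j\in J$, in increasing order.

Suppose that $\g^J=\g^{J'}$ with $J\neq J'$, and let $j$ be the largest element of the symmetric difference.
After cancelling the later factors we find that $\g^{(j)}$ belongs to
\[
\{(\g^I)^{-1}\g^{I'}\mid I,I'\subseteq\{1,\dots,j-1\},\ |I|,|I'|\leq q\}.
\]
This set has at most $T^{2q}$ elements and depends only on $k_1,\dots,k_{(j-1)T}$.
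By \eqref{eq:escape}, the probability that any such coincidence occurs is at most $CT^{2q+1+2D}\vartheta^T$.
For large $T$ the $\g^J$ are therefore pairwise distinct with probability at least $3/4$.

\emph{Step 3: The products are counted by $S$.}
Let $x=x_{T^2}$ and $J=\{j_1<\dots<j_q\}$.
Put $j_0=0$, $j_{q+1}=T$, and $y_l=x_{j_lT}^{-1}x_{j_{l+1}T}$.
Then the first component of $\g^J$ lies in $B_{qR}$, and
\[
x=y_0y_1\cdots y_q,\qquad(\g^J)_2\,x=y_0h_1y_1\cdots h_qy_q\quad\text{with }h_l\in B_R .
\]
Thus $\ell((\g^J)_2\,x)\leq\sum_l\ell(y_l)+qs_0$.

The $y_l$ are independent and have left $K_2$-invariant laws.
The functional equation $\int_{K_2}\phi(gkh)\,dk=\phi(g)\phi(h)$ shows that $\phi(x)/\prod_l\phi(y_l)$ has expectation $1$.
By \eqref{eq:half},
\[
\E\exp\Big(\tfrac12\Big(\sum_l\ell(y_l)-\ell(x)\Big)\Big)\leq C^{q+1}.
\]
So there is $s$, independent of $T$ and $J$, such that $\g^J$ is counted by $S(x,s)$ with probability at least $3/4$.
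Together with Step 2 we get
\[
\E\,S(x_{T^2},s)\geq\frac12\binom{T-1}{q}.
\]
Since $q>2D$, this contradicts \eqref{eq:poly} for large $T$. The first assertion is proved.

\emph{Step 4: The spectrum.}
Let $b\in C_c(G)$ and let $\G'\leq G$ be discrete.
The matrix coefficient of the $\G'$-average of $b$ is $g\mapsto\sum_{\g\in\G'}\int b(\g yg)\ov{b(y)}\,dy$.
On a given compact set it depends only on $\G'\cap B_R$ for some $R$.
We apply this to $\G_1$ and to $x^{-1}\G x$.
Conjugate subgroups give equivalent representations, so we obtain the weak containment and with it the inclusion of spectra.

Finally, suppose that the projection of $\G$ to $G_2$ is discrete, with Borel fundamental domain $\mc F\subseteq G_2$.
Then $\G\backslash G\simeq(\G_1\backslash G_1)\times\mc F$ as a $G_1$-space, so $\pi|_{G_1}$ is a multiple of $L^2(\G_1\backslash G_1)$.
For $\lambda\in\spec$ this gives $\lambda_1\in\spec(\G_1\backslash G_1/K_1)$, while $\Re\lambda_2=0$ by Theorem~\ref{thm:main}.
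\end{proof}

\subsection{Temperedness of \texorpdfstring{$L^2(\G\backslash G)$}{the quasi-regular representation}}
We return to general $G$ and let $\G$ be discrete.

\begin{corollary}\label{cor:tempered}
The following are equivalent:
\begin{enumerate}
\item $\delta_\alpha\leq\rho(u_\alpha)$ for all $\alpha\in\Pi$.
\item $L^2(\G\backslash G)$ is tempered.
\item $\spec=i\mf a^\ast$.
\end{enumerate}
If they hold and $G$ acts faithfully on $G/K$, then $\G\backslash G/K$ has infinite injectivity radius and $L^2(\G\backslash G)$ is weakly equivalent to $L^2(G)$.
If they fail, then $\lambda_\G\neq0$, and for each $\alpha$ with $\langle\lambda_\G,\alpha\rangle>0$ there is $\kappa>0$ such that $\dist(tu_\alpha,\mu_+(\G))\leq e^{-\kappa t}$ for all large $t$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:top}, both (1) and (2) are equivalent to $\lambda_\G=0$, and hence to $\spec\subseteq i\mf a^\ast$.
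The kernel of the action on $G/K$ is compact, and dividing by it changes neither $\spec$ nor the $\delta_\alpha$.
The quotient has trivial center and no compact factors.
So Theorem~\ref{thm:imaginary} with $G_1=\{e\}$ gives (3) and the assertions for faithful actions.
The last statement follows from Theorem~\ref{thm:count}(2) with $r=e^{-\kappa t}$.
\end{proof}

\begin{corollary}\label{cor:divergent}
If $\G$ is $\alpha$-divergent, then
\[
\lambda_\G=\max(0,\delta_\alpha-\rho(u_\alpha))\,\langle u_\alpha,\cdot\rangle .
\]
If $\G$ is also $\beta$-divergent for a simple root $\beta\notin\{\alpha,\iota\alpha\}$, then $L^2(\G\backslash G)$ is tempered and $\spec=i\mf a^\ast$.
\end{corollary}
\begin{proof}
For $\alpha'\in\Pi\setminus\{\alpha,\iota\alpha\}$ we have $\alpha(u_{\alpha'})=0$.
So each tube around $u_{\alpha'}$ contains $\mu_+(\g)$ for only finitely many $\g$, and $\delta_{\alpha'}=-\infty$.
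Theorem~\ref{thm:main} forces $\langle\lambda_\G,\alpha'\rangle=0$.
By $\iota$-invariance, $\lambda_\G=s\langle u_\alpha,\cdot\rangle$ with $s\geq0$.
The same theorem gives $\delta_\alpha-\rho(u_\alpha)\leq s$, with equality if $s>0$.
Under the second assumption $\delta_\alpha=-\infty$ as well, and Corollary~\ref{cor:tempered} applies.
\end{proof}

\begin{example}\label{ex:basic}
\begin{enumerate}
\item Let $G$ be a product of any number of rank one groups.
Then $\iota=1$ and the $u_\alpha$ are orthonormal.
So $\lambda_\G=\xi_\G$, and the convex hull of $\Re\spec$ is the box with half side lengths $\max(0,\delta_i-\|\rho_i\|)$.

\item Let $\G=SL_3(\mathbb Z)$, embedded as a block in $SL_4(\R)$.
The two rays are spanned by $(1,0,0,-1)$ and $(1,1,-1,-1)$.
Near $t(1,0,0,-1)$ there are $e^{4t+o(t)}$ elements, and $\rho(1,0,0,-1)=3$.
One coordinate of $\mu_+(\g)$ is always $0$, so tubes around the second ray contain only finitely many elements.
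Hence $\xi_\G=\frac12(1,-1,1,-1)$ and $\lambda_\G=\frac12(1,0,0,-1)$.
Thus the passage to the closest point is needed.
Tubes around the three vectors $v_\alpha$ also contain only finitely many elements, so the $u_\alpha$ cannot be replaced by the $v_\alpha$.

\item Let $\G=\G_1\times\{e\}$ in $PSL_2(\R)^2$ with $\G_1$ a cocompact lattice.
All these groups have the same exponents, but $\spec=\spec(\G_1\backslash\mathbb H)\times i\mf a_2^\ast$ varies with $\G_1$.
So the exponents do not determine the set $\spec$ in general.
\end{enumerate}
\end{example}

\subsection{Growth indicator function}
For a unit vector $u$, the value $\psi_\G(u)$ is the infimum, over open cones $\mc C\ni u$, of the abscissa of convergence of $\sum_{\mu_+(\g)\in\mc C}e^{-s\|\mu_+(\g)\|}$ \cite{Qui}.
The definition and Theorem~\ref{thm:count}(1) give
\[
\delta_\alpha\leq\psi_\G(u_\alpha)\leq(\rho+\lambda_\G)(u_\alpha).
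\]
The three numbers agree if $\langle\lambda_\G,\alpha\rangle>0$.
Hence Theorem~\ref{thm:main} remains true with $\psi_\G(u_\alpha)$ in place of $\delta_\alpha$, and it contains the limit cone criterion of \cite{Wol}.

For the other roots, tubes and cones can behave very differently.
The following group satisfies the assumptions of Corollary~\ref{cor:divergent}, although its limit cone contains one of the $u_\alpha$.

\begin{example}\label{ex:slow}
Consider $SL_2(\R)^2\subseteq Sp_4(\R)$.
Fix $o\in\mathbb H$ and let $d_i=d(o,\g_io)$.
If $d_1\geq d_2$, then $\mu_+(\g)=\frac12(d_1,d_2)$, and the simple roots take the values $\frac12(d_1-d_2)$ and $d_2$.

Take three geodesics through $o$ at mutual angles $\pi/3$, and let $A_s,A'_s,C_s$ be the one-parameter groups of translations along them.
For large $L$ let $\G$ be generated by the elements
\[
g_j=(C_{2jL}A_{L+1/j}C_{-2jL},\ C_{jL}A_LC_{-jL}),\qquad j\geq1,
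\]
and by the elements $g_j'$ defined in the same way from $A'$.

In each factor a reduced word describes a broken geodesic with segments of length at least $L$ and angles at least $\pi/3$.
The angles are the same in both factors.
For large $L$ such a path is a uniform quasigeodesic, and the distance between its endpoints is at least half its length.
The geodesic joining the endpoints is almost tangent to each segment at its midpoint.
By the first variation formula, the derivative of the distance with respect to each segment length therefore lies in $[\frac12,2]$.

For a reduced word of length $k$ with largest index $j$ this gives
\[
d_2\geq jL+kL/2,\qquad d_1-d_2\geq jL+k/(2j).
\]
So $\G$ is free, discrete, and divergent for both simple roots. In particular both tube exponents are $-\infty$.

On the other hand, there are at least $3^k$ reduced words of length $k$ in $g_j,g_j'$.
They satisfy $d_1-d_2\leq2k/j+4jL$ and $d_1\leq k(L+1)+4jL$.
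Given an open cone around $(1,1)$, we can fix $j$ so large that their Cartan projections lie in it for all large $k$.
This bounds the growth rate in the cone from below by a positive constant independent of the cone.
For the long simple root $\alpha$, the vector $u_\alpha$ is a multiple of $(1,1)$, and we obtain
\[
\delta_\alpha=-\infty,\qquad\psi_\G(u_\alpha)>0 .
\]
\end{example}

\end{document}
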